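\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{maintheo}{Main Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^{d-1}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{A SHORT CONSTRUCTION OF TRAVELING WAVES FOR NONLINEAR DIFFUSION IN A SHEAR FLOW}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monsaingeon, Novikov and Roquejoffre proved that the porous medium equation with a periodic shear flow has, for every speed $c$ above an explicit threshold, a Lipschitz traveling wave which possesses a free boundary and grows like $cx$. We give a short proof of their theorem, valid for all exponents $m>0$ and all dimensions $d\geq 2$. Its core is a two-point maximum principle, which bounds the transverse gradient of the pressure however large or small the pressure is. Once this bound is known, one explicit barrier locates the free boundary, and conservation of the flux gives the slope at infinity.
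\end{abstract}

\section{Introduction}
Let $T\geq 0$ be a temperature which diffuses with a conductivity proportional to $T^m$, $m>0$, and is carried by an incompressible flow $V$. In suitable units it obeys
\begin{equation}
\partial_tT-\D\left(T^{m+1}\right)+V\cdot\nabla T=0.
\label{eq:model}
\end{equation}
The diffusion degenerates where $T$ vanishes, so hot and cold regions may be separated by a free boundary. For $V\equiv0$ this is the porous medium equation, whose theory is presented in \cite{Vazquez}. The regularity of free boundaries in the presence of a drift is studied in \cite{KimZhang}.

This paper concerns shear flows $V=(\alpha(y),0)$ on the cylinder
$$
D=\{(x,y)\}=\R\times\T,\qquad \T=\R^{d-1}/\mathbb{Z}^{d-1},\qquad d\geq 2,
$$
where $\alpha\in\mathcal{C}^\infty(\T)$ has mean zero. A traveling wave of speed $c$ is a solution whose pressure $\frac{m+1}{m}T^m$ has the form $p(x+ct,y)$. With $\beta(y):=c+\alpha(y)$, the profile must solve
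\begin{equation}
-mp\D p+\beta p_x=|\nabla p|^2.
\label{eq:p}
\end{equation}
For smooth positive $p$, the chain rule shows that \eqref{eq:p} is equivalent to either equation in
\begin{equation}
\D w=\frac{\beta}{mp}\,w_x,\qquad \D w=\frac{m+1}{m}\,\partial_x\left(\beta p^{\frac1m}\right),\qquad\text{where } w:=p^{\frac{m+1}{m}}.
\label{eq:w}
\end{equation}
The second one is \eqref{eq:model} written in the frame of the wave.

When $\alpha\equiv0$ there is the planar wave $c[x]^+$, where $[x]^+=\max(x,0)$. Monsaingeon, Novikov and Roquejoffre \cite{MNR} showed that waves of the same shape exist in a shear flow. We use their notions of solution.

\begin{defi}
For $\delta>0$, a $\delta$-solution is a smooth solution $p\geq\delta$ of \eqref{eq:p} on $D$ such that, uniformly in $y$, $p\to\delta$ as $x\to-\infty$ and $p\sim cx$ as $x\to+\infty$. A viscosity solution is a locally uniform limit of $\delta_n$-solutions along a sequence $\delta_n\to0^+$. A very weak solution is a continuous $p\geq0$ which satisfies the second equation in \eqref{eq:w} in the sense of distributions.
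\label{defi:solutions}
\end{defi}

Our purpose is to give a simple proof of their main result.

\begin{maintheo}
Let $m>0$ and $c_*:=-\min\alpha$. For every $c>c_*$, equation \eqref{eq:p} has a viscosity and very weak solution $p\geq0$ on $D$ with the following properties:
\begin{enumerate}
\item the set $D_+:=\{p>0\}$ is not empty, $p\in\mathcal{C}^\infty(D_+)$, and $0<p_x\leq c+\max\alpha$ in $D_+$;
\item $p$ is globally Lipschitz;
\item $p\sim cx$, $p_x\to c$ and $\nabla_yp\to0$ as $x\to+\infty$, uniformly in $y$.
\end{enumerate}
There is a bounded upper semi-continuous function $I$ on $\T$ such that $p(x,y)>0\Leftrightarrow x>I(y)$. The free boundary $\Gamma:=\partial D_+$ is not empty, and its section $\Gamma\cap\{y=y_0\}$ is
\begin{itemize}
\item the point $(I(y_0),y_0)$ if $I$ is continuous at $y_0$,
\item the segment $[\underline I(y_0),I(y_0)]\times\{y_0\}$ otherwise, where $\underline I(y_0):=\liminf\limits_{y\to y_0}I(y)$.
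\end{itemize}
\label{maintheo}
\end{maintheo}

\begin{rmk}
The arXiv version of \cite{MNR} treats $d=2$ and $m\neq1$. The statement above also covers the form of the theorem recalled in \cite[Theorem 1]{Monsaingeon}, which holds in any dimension. We do not revisit the other results of \cite{MNR}, such as the higher order expansion at infinity or the uniqueness of $\delta$-solutions.
\end{rmk}

Throughout the paper $c>c_*$ is fixed, and we write
$$
0<c_0:=\min\beta\leq c_1:=\max\beta,\qquad \Lambda:=\max|\nabla\alpha|,\qquad k:=\frac{c_0}{m+1}.
$$

Most of the work in \cite{MNR} goes into controlling the dependence of $p$ on $y$. An energy estimate, different for $m<1$ and $m>1$, pins the approximate solutions, and $p_y$ is then bounded on half-cylinders $x\leq a$ by a constant depending on $a$. The slope at infinity comes from a linear lower bound, a Fourier analysis of the oscillations and a homogenization limit.

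We replace these steps by one estimate, Proposition \ref{prop:py}, which bounds $\nabla_yp$ on the whole cylinder from the outset. It is proved by comparing the equation at two points of the same cross-section. This device goes back to Kru\v{z}kov \cite{Kruzhkov} and Ishii and Lions \cite{IshiiLions}; see \cite{AndrewsClutterbuck,LeyNguyen} for periodic problems. What makes it work for \eqref{eq:p} is that two favorable terms appear, one proportional to $p$ and the other to $1/p$. Their sum has a lower bound which does not depend on $p$.

From \cite{MNR} we keep the approximation scheme, the unknown $w$, the interior argument and the affine barrier for $p_x\leq c_1$, the flux identity and the description of $\Gamma$. All of these are proved below. We also slide one explicit barrier, following the method of Berestycki and Nirenberg \cite{BN}. Apart from classical compactness and fixed point theorems, only linear elliptic theory is quoted.

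Section \ref{section:finite} solves the problem on finite cylinders and contains the a priori estimates. In Section \ref{section:infinite} the length of the cylinder tends to infinity. In Section \ref{section:interface} we let $\delta\to0$ and describe the free boundary. Section \ref{section:linear} finds the slope at infinity, for the approximations and for their limit at once.

\section{$\delta$-solutions on finite cylinders}
\label{section:finite}
Fix $0<\delta\leq1$. Our barrier is the following smoothing of $k[x]^+$:
$$
u(x)=u_\delta(x):=\delta+\delta\log\left(1+e^{kx/\delta}\right).
$$
It satisfies $u(-\infty)=\delta$ and
\begin{equation}
\delta+k[x]^+<u(x)\leq2\delta+k[x]^+.
\label{eq:ubounds}
\end{equation}
Setting $r=1+e^{kx/\delta}$, we find $u'=k(1-1/r)\in(0,k)$ and $uu''=ku'\,\frac{1+\log r}{r}\leq ku'$. Hence $u$ is a strict supersolution:
\begin{equation}
muu''+(u')^2<(m+1)ku'=c_0u'.
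\label{eq:usuper}
\end{equation}
For $L>1/k$ let $D_L=(-L,L)\times\T$ and $B=u(L)$. We study the problem
\begin{equation}
\left\{
\begin{array}{cl}
-mp\D p+\beta p_x=|\nabla p|^2 & \text{in }D_L,\\
p=\delta & \text{on }x=-L,\\
p=B & \text{on }x=L.
\end{array}
\right.
\label{eq:DL}
\end{equation}

We shall use two facts from the linear theory \cite[Chapters 6 and 9]{GT}. They apply to $D_L$, which is diffeomorphic to a smooth bounded domain of $\R^d$ (a shell around an embedded torus). Here $0<\theta<1$ and $d<\rho<\infty$ are fixed.
\begin{itemize}
\item[(E1)] Let $b\in L^\infty(D_L)$. The equation $\D w=bw_x$, with a prescribed constant value on each end of $D_L$, has a unique solution in $W^{2,\rho}(D_L)$. This solution lies between the two constants. For fixed $L$ and boundary values, its norm is bounded in terms of $\|b\|_\infty$.
\item[(E2)] If $w$ is continuous and $\D w$ is locally bounded, then $w\in\mathcal{C}^{1,\theta}_{loc}$, with interior bounds in terms of $\sup|w|$ and $\sup|\D w|$. If $\D w$ is of class $\mathcal{C}^{j,\theta}$, then $w$ is of class $\mathcal{C}^{j+2,\theta}$. For the solution in (E1) this holds up to the boundary.
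\end{itemize}

\begin{theo}
Problem \eqref{eq:DL} has a solution $p\in\mathcal{C}^\infty(\overline{D_L})$ with $\delta\leq p\leq B$.
\label{theo:existence}
\end{theo}
\begin{proof}
Let $\mathcal{K}=\{v\in\mathcal{C}(\overline{D_L}):\delta\leq v\leq B\}$, a closed convex set. For $v\in\mathcal{K}$ solve
$$
\D w=\frac{\beta}{mv}\,w_x,\qquad w(-L,\cdot)=\delta^{\frac{m+1}{m}},\qquad w(L,\cdot)=B^{\frac{m+1}{m}},
$$
and put $S(v)=w^{\frac{m}{m+1}}$. By (E1), $S$ maps $\mathcal{K}$ into itself and the functions $w$ are bounded in $W^{2,\rho}$, so $S(\mathcal{K})$ is relatively compact. The same bound and uniqueness in (E1) show that $S$ is continuous. Schauder's theorem gives a fixed point $p$, for which the first equation in \eqref{eq:w} holds. Since $p\geq\delta$, iterating (E2) shows that $p\in\mathcal{C}^\infty(\overline{D_L})$.
\end{proof}

In the rest of this section $p$ is such a solution.

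\begin{prop}
We have $0\leq p_x\leq c_1$ on $\overline{D_L}$.
\label{prop:px}
\end{prop}
\begin{proof}
Differentiate \eqref{eq:p} in $x$ and use \eqref{eq:p} again to eliminate $\D p$. Then $q=p_x$ satisfies
\begin{equation}
mp\D q+2\nabla p\cdot\nabla q-\beta q_x=\frac{|\nabla p|^2-\beta q}{p}\;q.
\label{eq:q}
\end{equation}
Wherever $q\notin[0,c_1]$ we have $|\nabla p|^2-\beta q\geq q(q-\beta)>0$, so the right-hand side has the strict sign of $q$. Therefore $q$ has neither a negative interior minimum nor an interior maximum larger than $c_1$. On both ends $q\geq0$, because $\delta\leq p\leq B$. It remains to rule out a maximum larger than $c_1$ on the ends.

On $x=L$ the function $p$ is constant, so \eqref{eq:p} reduces to $mpq_x=q(\beta-q)$. If $q>c_1$ at a point of this end, then $q_x<0$ there, and this point is not a maximum.

For $x=-L$, let $\ell(x)$ be the affine function with $\ell(-L)=\delta$ and $\ell(L)=B$. By \eqref{eq:ubounds} its slope satisfies $0<\sigma\leq\frac{kL+\delta}{2L}<k<c_0$. At an interior maximum of $p-\ell$ we would have $\nabla p=(\sigma,0)$ and $0\geq mp\D p=\sigma(\beta-\sigma)>0$. Thus $p\leq\ell$, and $q\leq\sigma<c_1$ on $x=-L$.
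\end{proof}

The next estimate is the main step of the proof.

\begin{prop}
There is a constant $C_0$, independent of $\delta$ and $L$, such that
$$
|\nabla_yp|\leq C_0\qquad\text{and}\qquad |p(x,y)-p(x,y')|\leq C_0
$$
for all $x\in[-L,L]$ and $y,y'\in\T$.
\label{prop:py}
\end{prop}
\begin{proof}
Set
$$
K:=c_1+2+\frac{c_1^2\Lambda^2}{m},\qquad \omega(s):=Ks+s(1-s).
$$
On $[0,1]$ we have $\omega(s)\geq Ks$, $\omega'\geq K-1$ and $\omega''=-2$. Let $e$ be a unit vector parallel to one of the $y$ axes, with either orientation. We claim that
$$
\Psi(z,s):=p(z+se)-p(z)-\omega(s)\leq0\qquad\text{on }\overline{D_L}\times[0,1].
$$
Dividing by $s$ and letting $s\to0$ then gives $\partial_ep\leq K+1$, and the proposition follows with $C_0=(d-1)(K+1)$.

Suppose that $\Psi$ has a positive maximum at $(z,s)$. By periodicity $0<s<1$, and $z\in D_L$ because $p$ is constant on each end. Write $z_1=z+se$, $z_2=z$ and $p_i=p(z_i)$. The positivity of $\Psi$ and the first order conditions give
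\begin{equation}
p_1-p_2>Ks,\qquad \nabla p(z_1)=\nabla p(z_2),\qquad \partial_ep(z_i)=\omega'(s)\geq c_1+1.
\label{eq:first}
\end{equation}
Moving both points together in a direction $f\perp e$ gives $\partial_f^2p(z_1)-\partial_f^2p(z_2)\leq0$. Moving them apart, to $z_1+te$ and $z_2-te$, gives $\partial_e^2p(z_1)-\partial_e^2p(z_2)\leq4\omega''(s)$. Summing,
\begin{equation}
\D p(z_1)-\D p(z_2)\leq-8.
\label{eq:second}
\end{equation}

We now evaluate
$$
g:=mp\D p=\beta p_x-|\nabla p|^2
$$
at the two points. The second expression for $g$, together with \eqref{eq:first} and $0\leq p_x\leq c_1$, yields
\begin{equation}
g(z_2)\leq c_1^2-(c_1+1)^2\leq-1,\qquad |g(z_1)-g(z_2)|\leq c_1\Lambda s.
\label{eq:g}
\end{equation}
The first expression, together with \eqref{eq:first}, \eqref{eq:second} and $g(z_2)\leq-1$, yields
\begin{align*}
g(z_2)-g(z_1)&=mp_1\big(\D p(z_2)-\D p(z_1)\big)-\frac{p_1-p_2}{p_2}\,g(z_2)\\
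&\geq8mp_2+\frac{Ks}{p_2}\;\geq\;2\sqrt{8mKs}\;>\;c_1\Lambda s.
\end{align*}
The last step uses $\sqrt s\geq s$ and $mK>c_1^2\Lambda^2$. This contradicts \eqref{eq:g}.
\end{proof}

Before letting $L\to+\infty$ we must choose an origin. We do so by making $M(x):=\max_yp(x,y)$ cross a translate of the barrier.

\begin{prop}[Pinning]
There is $x^*\in[0,L)$ such that $L-x^*\geq(kL-\delta)/c_1$ and
$$
M(x)\leq u(x-x^*)\quad\text{for }x\leq x^*,\qquad M(x)\geq u(x-x^*)\quad\text{for }x\geq x^*.
$$
\label{prop:pinning}
\end{prop}
\begin{proof}
We first show that, for $a\in(-L,L]$ and $\tau\in\R$,
\begin{equation}
M(a)\leq u(a+\tau)\quad\Rightarrow\quad M(x)\leq u(x+\tau)\ \text{ for all }x\in[-L,a].
\label{eq:sliding}
\end{equation}
Since $u$ increases to $+\infty$, there is a smallest $t\geq\tau$ such that $p\leq u(\cdot+t)$ on $[-L,a]\times\T$. If $t>\tau$, the two functions touch. They cannot touch on $x=-L$, where $p=\delta<u(-L+t)$, nor on $x=a$, where $p\leq u(a+\tau)<u(a+t)$. At an interior contact point we have $p=u$, $\nabla p=(u',0)$ and $\D p\leq u''$, with $u$ evaluated at $x+t$. Then \eqref{eq:p} gives $c_0u'\leq\beta u'\leq muu''+(u')^2$, contradicting \eqref{eq:usuper}. So $t=\tau$, which proves \eqref{eq:sliding}.

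Taking $a=L$ and $\tau=0$ gives $M(0)\leq u(0)<M(L)$. Hence $M(x^*)=u(0)$ for some $x^*\in[0,L)$. By Proposition \ref{prop:px} and \eqref{eq:ubounds},
$$
c_1(L-x^*)\geq u(L)-u(0)\geq kL-\delta.
$$
The inequality for $x\leq x^*$ is \eqref{eq:sliding} with $a=x^*$ and $\tau=-x^*$. If the other inequality failed at some $a>x^*$, we would have $M(a)\leq u(a-x^*-\eps)$ for some $\eps>0$. Then \eqref{eq:sliding} would give $M(x^*)\leq u(-\eps)<u(0)$, a contradiction.
\end{proof}

\section{$\delta$-solutions on the whole cylinder}
\label{section:infinite}
The same compactness statement serves for the limits $L\to+\infty$ and $\delta\to0$.

\begin{lem}
Let $p_n$ be smooth positive solutions of \eqref{eq:p} on $(a_n,b_n)\times\T$, where $a_n\to-\infty$ and $b_n\to+\infty$. Assume that $\nabla p_n$ and $p_n(0,\cdot)$ are uniformly bounded. Then a subsequence converges locally uniformly to a globally Lipschitz very weak solution $p$ on $D$. On $\{p>0\}$ the limit is smooth and solves \eqref{eq:p} classically.
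\label{lem:compactness}
\end{lem}
\begin{proof}
The Arzel\`a--Ascoli theorem gives the subsequence and its Lipschitz limit. The second equation in \eqref{eq:w} passes to the limit in the sense of distributions. On $\{p>0\}$ the function $p^{1/m}$ is locally Lipschitz, so $\D w$ is locally bounded there. By (E2), $w$ and hence $p$ are locally $\mathcal{C}^{1,\theta}$ on this set, and iterating (E2) shows that they are smooth.
\end{proof}

\begin{theo}
For every $\delta\in(0,1]$ there is a $\delta$-solution $p^\delta$ such that
\begin{gather}
0\leq p^\delta_x\leq c_1,\qquad |\nabla_yp^\delta|\leq C_0,\qquad |p^\delta(x,y)-p^\delta(x,y')|\leq C_0,
\label{eq:lip}\\
p^\delta\leq u_\delta(x)\quad\text{for }x\leq0,\qquad p^\delta\geq kx-C_0\quad\text{for }x\geq0.
\label{eq:trap}
\end{gather}
\label{theo:delta}
\end{theo}
\begin{proof}
Translate the solution of \eqref{eq:DL} so that $x^*$ becomes the origin. By Proposition \ref{prop:pinning}, the translated cylinders exhaust $D$ as $L\to+\infty$. The translated solutions satisfy \eqref{eq:lip} by Propositions \ref{prop:px} and \ref{prop:py}. They satisfy \eqref{eq:trap} by Proposition \ref{prop:pinning}, since $p\geq M-C_0$ and $u_\delta(x)\geq kx$.

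Lemma \ref{lem:compactness} now gives a limit $p^\delta\geq\delta$, which is a smooth solution on $D$ and inherits \eqref{eq:lip} and \eqref{eq:trap}. Since $u_\delta(-\infty)=\delta$, we have $p^\delta\to\delta$ uniformly as $x\to-\infty$. Finally $p^\delta\sim cx$ by Theorem \ref{theo:linear} below, whose proof uses only the equation and the estimates just obtained.
\end{proof}

\section{The limit $\delta\to0$ and the free boundary}
\label{section:interface}
\begin{proof}[Proof of Main Theorem \ref{maintheo}]
The bounds \eqref{eq:lip} do not depend on $\delta$, and $p^\delta\leq2\delta$ for $x\leq0$ by \eqref{eq:ubounds} and \eqref{eq:trap}. By Lemma \ref{lem:compactness}, $p^{\delta_n}\to p$ locally uniformly along some sequence $\delta_n\to0^+$. The limit is a viscosity solution by definition. It is also a globally Lipschitz very weak solution, and it is smooth on $D_+$. It satisfies \eqref{eq:lip} (almost everywhere for the derivatives), and
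\begin{equation}
p=0\quad\text{for }x\leq0,\qquad p\geq kx-C_0\quad\text{for }x\geq0.
\label{eq:trap0}
\end{equation}
In particular $D_+\neq\emptyset$.

On $D_+$ the function $q=p_x\geq0$ solves \eqref{eq:q}, which we view as a linear elliptic equation with locally bounded coefficients. Suppose that $q$ vanishes at a point of $D_+$. By the strong maximum principle it then vanishes on the half-line to the right of this point, which lies in $D_+$. This contradicts \eqref{eq:trap0}. Items 1 and 2 are proved, and item 3 follows from Theorem \ref{theo:linear}.

Since $p$ is continuous and nondecreasing in $x$, \eqref{eq:trap0} shows that
$$
I(y):=\max\{x:\ p(x,y)=0\}\in[0,C_0/k]
$$
is well defined and that $D_+=\{x>I(y)\}$. For every $a$ the set $\{I<a\}=\{p(a,\cdot)>0\}$ is open. Thus $I$ is upper semi-continuous, and in particular $\underline I\leq I$.

Next, $\overline{D_+}=\{x\geq\underline I(y)\}$. Indeed, if $(x_n,y_n)\in D_+$ tends to $(x,y)$, then $x\geq\liminf I(y_n)\geq\underline I(y)$. Conversely, let $x\geq\underline I(y)$ and choose $y_n\to y$ with $I(y_n)\to\underline I(y)$. The points $\left(\max(x,I(y_n))+\frac1n,\,y_n\right)$ belong to $D_+$ and tend to $(x,y)$. As $D_+$ is open, we conclude that
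$$
\Gamma=\overline{D_+}\setminus D_+=\left\{(x,y):\ \underline I(y)\leq x\leq I(y)\right\}\neq\emptyset.
$$
This gives both descriptions of the sections of $\Gamma$, because $\underline I(y_0)=I(y_0)$ when $I$ is continuous at $y_0$.
\end{proof}

\begin{rmk}
The profile $p$ is also a viscosity solution in the usual sense of test functions. The $p^\delta$ are classical solutions, \eqref{eq:p} is degenerate elliptic for $p\geq0$, and that notion is stable under locally uniform limits \cite[Section 6]{CIL}.
\end{rmk}

\section{The slope at infinity}
\label{section:linear}
By \eqref{eq:lip}, \eqref{eq:trap} and \eqref{eq:trap0}, the following result applies to each $p^\delta$ and to their limit, with any $x_0>C_0/k$.

\begin{theo}
Let $p$ be a smooth positive solution of \eqref{eq:p} on $(x_0,+\infty)\times\T$. Assume that $\nabla p$ is bounded and that $p\to+\infty$ as $x\to+\infty$. Then, uniformly in $y$ as $x\to+\infty$,
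$$
p\sim cx,\qquad p_x\to c,\qquad \nabla_yp\to0.
$$
\label{theo:linear}
\end{theo}
\begin{proof}
Let $P(x)=\int_{\T}p(x,y)\,dy$. Since $\nabla p$ is bounded, so is $p-P$. Hence $P\to+\infty$ and $p/P\to1$ uniformly in $y$. Integrating the second equation in \eqref{eq:w} over $\T$ shows that the flux
$$
J=\int_{\T}p^{\frac1m}\,(p_x-\beta)\,dy
$$
does not depend on $x$. Divide by $P^{1/m}$ and recall that $\beta$ has mean $c$:
$$
P'-c=\int_{\T}(p_x-\beta)\,dy=\frac{J}{P^{\frac1m}}+\int_{\T}\left(1-\left(\frac pP\right)^{\frac1m}\right)(p_x-\beta)\,dy.
$$
Both terms on the right tend to zero. Thus $P'\to c$, and $p\sim P\sim cx$ uniformly in $y$.

For the gradient, take any $x_n\to+\infty$ and set $h_n(x,y)=p(x+x_n,y)-P(x_n)$. These functions are locally uniformly bounded and uniformly Lipschitz. Moreover $\D h_n\to0$ locally uniformly, because $p\D p$ is bounded by \eqref{eq:p}. By (E2), a subsequence converges in $\mathcal{C}^1_{loc}$ to a $y$-periodic harmonic function on $\R^d$ with bounded gradient. By Liouville's theorem this gradient is constant, and by periodicity it has the form $(\gamma,0)$. Averaging in $y$ gives $\gamma=\lim P'(x_n)=c$. Since the sequence $x_n$ was arbitrary, $\nabla p\to(c,0)$ uniformly in $y$.
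\end{proof}

\end{document}
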